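\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm,amsthm,mathrsfs}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{Them}{Theorem}[section]
\newtheorem{Defi}[Them]{Definition}
\newtheorem{Lem}[Them]{Lemma}
\newtheorem{Cor}[Them]{Corollary}
\newtheorem{Prop}[Them]{Proposition}
\newtheorem{Examp}[Them]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}(\bm{n},\bm{a})}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Shi}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tA}{\widetilde{A}}

\title{Hereditary freeness for the extended Shi and Catalan arrangements of all root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nakashima and Tsujie determined when the cones of the extended Shi and Catalan arrangements of type A are hereditarily free. In this paper, we solve this problem for every crystallographic root system and every value of the extension parameter. For the Catalan arrangements, the answer depends on the parameter. We also decide, flat by flat, which restrictions are free for the Catalan arrangements of types B, C and D and for the Shi arrangements of type A. The proofs do not use a computer.
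\end{abstract}

\section{Introduction}
An arrangement $\A$ is a finite set of affine hyperplanes in a real vector space. Its flats are the nonempty intersections of its members. The restriction $\A^X$ to a flat $X$ consists of the hyperplanes of $X$ cut out by members of $\A$. A central arrangement is free if the polynomial vector fields tangent to all of its hyperplanes form a free module, and hereditarily free if all of its restrictions are free. We say that an affine arrangement is free, or hereditarily free, when its cone is.

Orlik conjectured that freeness passes to restrictions. This is false by an example of Edelman and Reiner \cite{ER}, although it holds for Coxeter arrangements by a theorem of Orlik and Terao \cite{OT93}.

Let $\Phi$ be an irreducible reduced crystallographic root system with positive roots $\Phi^+$, and let $m\geq1$. The extended Catalan and Shi arrangements are
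\begin{align*}
\Cat^m(\Phi)&:=\{\{\alpha=c\}\mid\alpha\in\Phi^+,\ c\in\Z,\ -m\leq c\leq m\},\\
\Shi^m(\Phi)&:=\{\{\alpha=c\}\mid\alpha\in\Phi^+,\ c\in\Z,\ 1-m\leq c\leq m\}.
\end{align*}
Yoshinaga \cite{Yos} proved that they are free. Nakashima and Tsujie \cite{NT} showed that $\Cat^m(A_\ell)$ is always hereditarily free and, with the help of a computer, that $\Shi^m(A_\ell)$ is hereditarily free exactly for $\ell\leq4$. (Their parameter for the Shi arrangement is our $m-1$.)

We know of two related results in other types. Douvropoulos and Bernardi \cite{DB} constructed free Shi-like deformations of the restrictions of Weyl arrangements. M\"ucksch \cite[Section 5.4]{Muc}, studying asphericity, observed that ideal subarrangements of Weyl arrangements are localizations of extended Shi and Catalan arrangements. His example for $D_4$ and $m=2$ is an ideal arrangement known to have a non-free restriction (see \cite{AMR} and \cite[Section 4]{NT}).

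In this paper, we prove that the following table lists all hereditarily free cases (Theorem \ref{main}). We regard $B_2$ as $C_2$.
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
&$A_\ell$&$B_\ell\ (\ell\geq3)$&$C_\ell$&$D_\ell\ (\ell\geq4)$&$E_6,E_7,E_8$&$F_4$&$G_2$\\
\hline
$\Cat^m$&always&$m\leq2$&always&$m=1$&never&$m=1$&always\\
$\Shi^m$&$\ell\leq4$&never&$\ell\leq3$&never&never&never&always\\
\hline
\end{tabular}
\end{center}
For the Catalan arrangements of types B, C, D and the Shi arrangements of type A, we moreover characterize the flats with free restriction (Theorems \ref{cat-flat} and \ref{shi-flat}).

The main tool is a class of arrangements $\B$ containing the restrictions of the Catalan arrangements of types B, C and D. We construct tangent vector fields for this class by discrete integration, an idea that Suyama and Yoshinaga \cite{SY} used for the unrestricted arrangements of type A. From the integral formulas of Feigin, Wang and Yoshinaga \cite{FWY} for multiarrangements, we borrow the ideas of allowing poles in the integrand and of multiplying the lowest vector field by linear forms. Bases for the unrestricted Catalan arrangements of types B and D are due to Kawanoue \cite{Kaw} and to Guo, Wang and Wang \cite{GWW}.

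The paper is arranged as follows. Section \ref{s2} introduces $\B$, and Section \ref{s3} decides freeness for the Catalan restrictions in this class. Section \ref{s4} treats the Shi arrangements of classical type, and Section \ref{s5} the Catalan arrangements of types $E_6$ and $F_4$. The classification is deduced in Section \ref{s6}.

\section{The arrangements $\B$ and Catalan restrictions}\label{s2}
For $b-a\in\Z$ we write $[a,b]:=\{a,a+1,\dots,b\}$, which is empty if $b<a$. For $\epsilon\in\{0,1\}$ we put $\Lambda_\epsilon:=\epsilon/2+\Z$, and we call $\epsilon$ a class. Let $r\geq2$ and $\bm n=(n_1,\dots,n_r)\in\Z_{\geq0}^r$, and let $y_1,\dots,y_r$ be coordinates. Put
\[
|\bm n|:=\sum_in_i,\qquad u_i:=y_i-n_i/2,\qquad v_i:=y_i+n_i/2,\qquad I_i:=[u_i,v_i].
\]
The symbols $i^-$ and $i^+$ are the \emph{ends} of $i$, and $\bar e$ denotes the end opposite to $e$.

\begin{Defi}
Let $\bm a$ assign a \emph{level} $a_\epsilon(e)\in\Lambda_\epsilon$ to each class $\epsilon$ and each end $e$, subject to
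\begin{equation}\label{adm}
a_\epsilon(i^-)+a_\epsilon(i^+)\leq n_i+1.
\end{equation}
The arrangement $\B$ consists of
\begin{itemize}
\item the \emph{diagonal hyperplanes} $\{y_i\pm y_j=c\}$, for $i<j$ and $c\in[-\frac{n_i+n_j}2,\frac{n_i+n_j}2]$;
\item the \emph{walls} $\{u_i=c\}$ of class $\epsilon$, for $c\in[a_\epsilon(i^+)-n_i,-a_\epsilon(i^-)]$ and $\epsilon=0,1$.
\end{itemize}
\end{Defi}
The diagonal hyperplanes express that $I_i$ meets $I_j$ or $-I_j$. The walls express that $u_i\in\Lambda_\epsilon$, $u_i\leq-a_\epsilon(i^-)$ and $v_i\geq a_\epsilon(i^+)$. Changing the sign of $y_i$ exchanges the two ends of $i$.

Let $\Phi$ be of type B, C or D. Its roots are $\pm x_p\pm x_{p'}$, together with $\pm x_p$ in type B and $\pm2x_p$ in type C. Sign changes of coordinates preserve $\Cat^m(\Phi)$. Let $X$ be a flat of dimension $r\geq2$. Join $p$ and $p'$ if a hyperplane $\{x_p\pm x_{p'}=c\}$ of $\Cat^m(\Phi)$ contains $X$. Then $X$ is a product of points and lines, one for each connected component of this graph. The $r$ components giving lines are the \emph{blocks} of $X$.

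After sign changes, the coordinates in the $i$-th block are $y_i+c_1,\dots,y_i+c_b$ on $X$, where $c_1=-c_b$ and $c_{j+1}-c_j\in[0,m]$. We put $n_i:=c_b-c_1+m$ and define the \emph{gaps}
\[
\bigl(g(i^-),g(i^+)\bigr):=\begin{cases}(c_2-c_1,\ c_b-c_{b-1})&\text{if }b\geq2,\\(m,\ m+1)&\text{if }b=1.\end{cases}
\]
Let $Z$ be the set of values of the coordinates that are constant on $X$, with $0$ adjoined in type B. A class $\epsilon$ is \emph{bare} if $\Phi$ is of type B or D and no $\zeta\in Z$ satisfies $\zeta+m/2\in\Lambda_\epsilon$.

\begin{Them}\label{restr}
We have $\Cat^m(\Phi)^X=\B$, where the levels are as follows. If $\epsilon$ is bare, then
\begin{equation}\label{level}
a_\epsilon(e)=\min\{a\in\Lambda_\epsilon\mid 2a\geq g(e)\}.
\end{equation}
Otherwise $a_\epsilon(e)$ is independent of $e$ and at most $1/2$. Inequality \eqref{adm} is strict for every block that is not a singleton.
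\end{Them}
\begin{proof}
The interval $I_i$ is the union of the intervals $[x_p-m/2,x_p+m/2]$ over the $i$-th block. Hence the roots involving two different blocks give exactly the diagonal hyperplanes.

Inside a block with $b\geq2$, the integers $c_j+c_{j'}$ $(j<j')$ run from $c_1+c_2$ to $c_{b-1}+c_b$ in steps of at most $m$. So the roots $x_p+x_{p'}$ of this block give the hyperplanes on which
\begin{equation}\label{gapwall}
2u_i\in\Z,\qquad 2u_i\leq-g(i^-),\qquad 2v_i\geq g(i^+).
\end{equation}
For a singleton, \eqref{gapwall} has no solution, as required. In type C, the roots $2x_p$ enlarge \eqref{gapwall} to $2u_i\in\Z$, $u_i\leq0\leq v_i$.

Now consider a component whose coordinates have constant values $\zeta_p$. Equations of the form $x_p-x_{p'}=c$ alone cannot define a point. If $2\zeta_p\notin\Z$, we could change signs to make the $\zeta_p$ congruent modulo $\Z$, and then only such equations would hold. Hence $2\zeta_p\in\Z$. Change signs so that all $\zeta_p\geq0$. Adjacent values then differ by an element of $[-m,m]$. Since an equation of another form holds, either some $\zeta_p\leq m/2$, or the type is B and some $\zeta_p\in[0,m]$.

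It follows that the union of those intervals $\pm[\zeta-m/2,\zeta+m/2]$ $(\zeta\in Z)$ which lie in $\Lambda_\epsilon$ is either empty or an interval $[-k,k]$ with $k>0$. In the second case, the remaining roots give the hyperplanes on which $I_i$ meets $[-k,k]$. These include all the previous walls of class $\epsilon$, so $a_\epsilon(e)=-k$ for all $e$.

Inequality \eqref{adm} is strict in a class that is not bare. In a bare class, it is an equality for a singleton. For any other block, its left side is at most $\max g(i^\pm)+1\leq n_i$.
\end{proof}

We next compute the characteristic polynomial $\chi$ when $r=2$, by the finite field method \cite{Ath96}. For ends $e,f$ of different indices, the \emph{contact line} $D_{ef}=D_{fe}$ is $\{\pm y_1\pm y_2=-|\bm n|/2\}$, with the signs of the two ends. For instance, $D_{1^+2^-}=\{v_1=u_2\}$.

\begin{Lem}\label{count}
Let $r=2$, and let $\A$ be obtained from $\B$ by deleting some contact lines. Put $\omega(e,f):=1$ if $D_{ef}$ is deleted, and $\omega(e,f):=0$ otherwise. Assume that
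\[
2a_\epsilon(e)\leq n_i+2,\qquad a_\epsilon(e)-a_\epsilon(f)\leq n_i+1
\]
whenever $e$ is an end of $i$ and $f$ is an end of the other index. If some line is deleted, assume that these inequalities are strict. Then
\begin{equation}\label{chi2}
\chi_\A(t)=\sum_{(e,f)}\binom{t/2-|\bm n|-1+a_0(e)+a_1(f)+\omega(\bar e,\bar f)}{2},
\end{equation}
where the sum is over the eight ordered pairs of ends of different indices. If no line is deleted, the discriminant of $\chi_\A$ is
\begin{equation}\label{disc}
\Delta=4-(\delta_0-\delta_1)^2-2\sum_{i,\epsilon}\sigma_{i\epsilon}^2,
\end{equation}
where $\sigma_{i\epsilon}:=a_\epsilon(i^+)-a_\epsilon(i^-)$ and $\delta_\epsilon:=a_\epsilon(1^-)+a_\epsilon(1^+)-a_\epsilon(2^-)-a_\epsilon(2^+)$.
\end{Lem}
\begin{proof}
Let $q$ be a large prime. The values $u_i\in\mathbb F_q$ that avoid the walls form two disjoint arcs. One is represented by the integers with
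\[
u_i\geq1-a_0(i^-),\qquad v_i\leq q/2+a_1(i^+)-1.
\]
The other has the same description after changing the sign of $y_i$. Choose an arc for each $i$ and make these sign changes. The first hypothesis gives $0\leq y_i\leq q/2$. So the distance from $y_1+y_2$ to $q\Z$ is at least $|y_1-y_2|$, and it is greater if the hypothesis is strict.

If $y_1\leq y_2$, the diagonal lines of $\A$ are therefore avoided exactly when $u_2\geq v_1+1-\omega(1^+,2^-)$. By the second hypothesis, the lower bound on $u_2$ and the upper bound on $v_1$ then follow from the other two bounds. The number of solutions is the term $(e,f)=(1^-,2^+)$ of \eqref{chi2} at $t=q$. The four choices of arcs and the two orders give the eight terms.

When $\omega=0$, completing the square gives $\Delta=4-16V$, where $V$ is the variance of the eight numbers $a_0(e)+a_1(f)$. Splitting them into two groups according to the index of $e$, we get $V=\frac1{16}(\delta_0-\delta_1)^2+\frac18\sum\sigma_{i\epsilon}^2$.
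\end{proof}

Any two blocks in Theorem \ref{restr} satisfy the hypotheses, because $n_i\geq m$ and $0\leq2a_\epsilon(e)\leq m+2$ in a bare class.

\begin{Examp}
Let $\Phi=B_3$, $m=3$ and $X=\{x_1=x_2\}$. Then $\bm n=(3,3)$, $a_0(1^\pm)=0$, $a_0(2^\pm)=2$ and $a_1\equiv-3/2$. The restriction has characteristic polynomial $t^2-32t+259$, with $\Delta=-12$.
\end{Examp}

\section{Freeness for Catalan restrictions of types B, C and D}\label{s3}
We keep the notation of Theorem \ref{restr} and put $\rho_i:=|g(i^+)-g(i^-)|$. This section proves the following characterization.

\begin{Them}\label{cat-flat}
Let $\Phi$ be of type B, C or D, and let $X$ be a flat of $\Cat^m(\Phi)$ of dimension $r\geq2$.
\begin{itemize}
\item[(1)] If no class is bare, then $\Cat^m(\Phi)^X$ is free.
\item[(2)] If exactly one class $\epsilon$ is bare, then $\Cat^m(\Phi)^X$ is free if and only if $\max a_\epsilon-\min a_\epsilon\leq1$.
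\item[(3)] If both classes are bare, then $\Cat^m(\Phi)^X$ is free if and only if both of the following hold.
\begin{itemize}
\item[(D1)] Either all $\rho_i\leq1$, or $\sum_i\rho_i=2$ and all gaps have the same parity.
\item[(D2)] Either $r=2$, or $\max g-\min g\leq2$.
\end{itemize}
\end{itemize}
\end{Them}

We use four known results, stated here for an affine arrangement $\A$ in $\R^r$. Note also that $\A$ is always free when $r\leq1$.

\begin{Them}[{\cite[Theorems 4.19, 4.37, 4.137]{OT}, \cite[Theorem 1.1]{Abe}}]\label{tools}\
\begin{itemize}
\item[(1)] (Saito) If there are $r$ polynomial vector fields tangent to $\A$, independent over the polynomial ring, whose degrees sum to at most $|\A|$, then $\A$ is free.
\item[(2)] (Localization) If $\A$ is free, then so is the set of its hyperplanes through a given point, and so is the set of its hyperplanes whose linear parts lie in a given subspace.
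\item[(3)] (Terao) If $\A$ is free, then all roots of $\chi_\A$ are integers.
\item[(4)] (Abe) If $H\in\A$, $\A^H$ is free and $\chi_{\A^H}$ divides $\chi_\A$, then $\A$ is free.
\end{itemize}
\end{Them}

The degree of a rational function is that of its numerator minus that of its denominator. For $b\in\frac12\Z$, define even rational functions $R_b(w)$ by
\[
R_0=R_{1/2}=1,\qquad R_b=\bigl(w^2-(b+\tfrac12)^2\bigr)R_{b+1}.
\]
For $\bm b=(b_0,b_1)\in\Lambda_0\times\Lambda_1$, put $R_{\bm b}:=R_{b_0}R_{b_1}$. Its degree is $1-2b_0-2b_1$. Let
\[
P(w):=\prod_{i=1}^r\prod_{j=1}^{n_i}\bigl(w^2-(u_i+j-\tfrac12)^2\bigr).
\]
For $h\in R_{\bm b}\,\R[w^2]$, there is a unique $F_h\in\R(w)[y_1,\dots,y_r]$, odd in $w$, such that
\[
F_h(w+\tfrac12)-F_h(w-\tfrac12)=P(w)h(w).
\]
Indeed, $Ph$ is an even polynomial in $w$ plus a combination of the functions $\frac1{w+\kappa}-\frac1{w-\kappa}$, where $\kappa+\frac12\in\Lambda_\epsilon$ and $0<\kappa<b_\epsilon$. Such a function is the difference of $\sum_{j\in[1/2-\kappa,\kappa-1/2]}\frac1{w-j}$. Uniqueness holds because a periodic rational function is constant. The construction gives the following two properties.
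\begin{itemize}
\item[(F1)] The poles of $F_h$ are simple and lie in $\bigcup_\epsilon\{w\in\Lambda_\epsilon\mid|w|<b_\epsilon\}$.
\item[(F2)] If $b_\epsilon\leq0$, then $F_h$ vanishes on $[b_\epsilon,-b_\epsilon]$.
\end{itemize}
For (F2), observe that $h$ vanishes at the midpoints of consecutive elements of $[b_\epsilon,-b_\epsilon]$, so the odd function $F_h$ is constant on this set. By the choice of $P$, the function $F_h$ is also constant on each $I_i$. We define a rational vector field $\theta_h$ by
\begin{equation}\label{theta}
\theta_h(y_i):=F_h(u_i)=F_h(u_i+1)=\dots=F_h(v_i).
\end{equation}

\begin{Lem}\label{fields}
Let $h\in R_{\bm b}\,\R[w^2]$.
\begin{itemize}
\item[(1)] $\deg\theta_h\leq2|\bm n|+\deg h+1$.
\item[(2)] The poles of $\theta_h(y_i)$ are simple. They lie along hyperplanes $\{u_i=c\}$, $c\in\Lambda_\epsilon$, on which $u_i>-b_\epsilon$ and $v_i<b_\epsilon$.
\item[(3)] The field $\theta_h$ is tangent to the diagonal hyperplanes. The function $\theta_h(y_i)$ vanishes on each hyperplane $\{u_i=c\}$, $c\in\Lambda_\epsilon$, on which $u_i\leq-b_\epsilon$ and $v_i\geq b_\epsilon$.
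\item[(4)] The fields $\theta_{w^{2j}R_{\bm b}}$ $(0\leq j<r)$ are independent over $\R[y_1,\dots,y_r]$.
\end{itemize}
\end{Lem}
\begin{proof}
(1) Write $P=\sum P_j(y)w^{2j}$ with $\deg P_j\leq2|\bm n|-2j$. Then $F_h=\sum P_j(y)f_j(w)$, where $f_j$ is odd and has difference $w^{2j}h$. The degree of $f_j$ is odd, hence nonzero, so taking the difference lowers it by exactly one. Thus $\deg f_j=2j+\deg h+1$.

(2) By \eqref{theta}, a pole can occur only where every element of $I_i$ is a pole of $F_h$. Now use (F1).

(3) At a generic point of a diagonal hyperplane, $I_i$ meets $\pm I_j$. Since $F_h$ is odd, $\theta_h(y_i)=\pm\theta_h(y_j)$ there. For the second statement, if $b_\epsilon\leq0$, then $I_i$ meets $[b_\epsilon,-b_\epsilon]$ and (F2) applies. If $b_\epsilon>0$, then $\pm b_\epsilon$ lie in $I_i$ and are not poles. Hence $\theta_h(y_i)=F_h(b_\epsilon)=F_h(-b_\epsilon)=0$ on the hyperplane.

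(4) Fix a generic real point $y$. Suppose that $\theta_h$ vanishes at $y$ for a nonzero real combination $h$ of the $w^{2j}R_{\bm b}$. Then the nonzero function $F_h(w)$ vanishes at the $2|\bm n|+2r$ points of $\bigcup\pm I_i$, which lie outside $\frac12\Z$. By (F1) and (F2), the number of its zeros in $\Lambda_\epsilon$ minus the number of its poles there is at least $1-2b_\epsilon$. So $\deg F_h\geq2|\bm n|+2r+2-2b_0-2b_1$. But $\deg F_h=\deg(Ph)+1\leq2|\bm n|+2r-2b_0-2b_1$, a contradiction.
\end{proof}

Suppose now that $a_\epsilon(e)\in\{b_\epsilon,b_\epsilon+1\}$ for all $\epsilon$ and $e$. We call $e$ \emph{$\epsilon$-low} if $a_\epsilon(e)=b_\epsilon$. Let $k_\epsilon$ be the number of $\epsilon$-low ends, let $d:=2|\bm n|+2-2b_0-2b_1$, and put
\[
Q_\epsilon:=\prod_{i^-\ \epsilon\text{-low}}(u_i+b_\epsilon)\prod_{i^+\ \epsilon\text{-low}}(v_i-b_\epsilon),\qquad\eta_0:=\theta_{R_{\bm b+(1,0)}},\qquad\eta_1:=\theta_{R_{\bm b+(0,1)}}.
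\]
The difference $R_{\bm b+(1,0)}-R_{\bm b+(0,1)}$ is a nonzero constant multiple of $R_{\bm b+(1,1)}$. Hence
\begin{equation}\label{degs}
\deg\eta_\epsilon\leq d-2,\qquad\deg(\eta_0-\eta_1)\leq d-4.
\end{equation}

\begin{Lem}\label{almost}
The $r$ vector fields $Q_0\eta_0$, $Q_1\eta_1$ and $\theta_{w^{2j}R_{\bm b}}$ $(0\leq j\leq r-3)$ are polynomial, tangent to $\B$, and independent. Their degrees are at most $d-2+k_0$, $d-2+k_1$ and $d+2j$, respectively. These bounds sum to $|\B|+2$.
\end{Lem}
\begin{proof}
The $r$ functions $h$ used here form a basis of the span of the $w^{2j}R_{\bm b+(1,1)}$ with $0\leq j<r$. So independence follows from Lemma \ref{fields} (4). A direct count gives $|\B|=rd+r^2-5r+k_0+k_1$, which proves the last statement.

By \eqref{adm}, $n_i\geq2b_\epsilon-1$, so the inequalities in Lemma \ref{fields} (2) cannot both hold. In view of Lemma \ref{fields} (3), it only remains to examine $Q_\epsilon\eta_\epsilon(y_i)$ along $H=\{u_i=c\}$ with $c\in\Lambda_\epsilon$. On $H$, put $p^-:=-u_i-a_\epsilon(i^-)$ and $p^+:=v_i-a_\epsilon(i^+)$. These are integers with $p^-+p^+\geq-1$, and $H$ is a wall exactly when both are nonnegative.

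If $u_i\geq-b_\epsilon$, then $p^-\leq0$, and $p^-=0$ means that $u_i+b_\epsilon$ is a factor of $Q_\epsilon$ vanishing on $H$. The same holds for $p^+$ and $v_i-b_\epsilon$ if $v_i\leq b_\epsilon$. We apply Lemma \ref{fields} with $b_\epsilon+1$ in place of $b_\epsilon$.
\begin{itemize}
\item If both $u_i\geq-b_\epsilon$ and $v_i\leq b_\epsilon$, then $\eta_\epsilon(y_i)$ has at most a simple pole along $H$. At least one factor of $Q_\epsilon$ vanishes on $H$, and two do if $H$ is a wall.
\item If exactly one of these inequalities holds, there is no pole, and one factor vanishes if $H$ is a wall.
\item If neither holds, then $\eta_\epsilon(y_i)$ vanishes on $H$.
\end{itemize}
In each case, $Q_\epsilon\eta_\epsilon(y_i)$ is regular along $H$, and it vanishes there if $H$ is a wall.
\end{proof}

\begin{Prop}\label{free}
In the setting of Lemma \ref{almost}, $\B$ is free in each of the following cases.
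\begin{itemize}
\item[(i)] There are $\{\epsilon,\epsilon'\}=\{0,1\}$ and a polynomial $M$ with $\deg(Q_{\epsilon'}-MQ_\epsilon)\leq k_{\epsilon'}-2$.
\item[(ii)] The two classes have the same low ends, and exactly one index has exactly one low end.
\end{itemize}
\end{Prop}
\begin{proof}
By Saito's criterion, it suffices to lower the sum of the degree bounds by two while keeping independence. In case (i), replace $Q_{\epsilon'}\eta_{\epsilon'}$ by
\[
Q_{\epsilon'}\eta_{\epsilon'}-MQ_\epsilon\eta_\epsilon=Q_{\epsilon'}(\eta_{\epsilon'}-\eta_\epsilon)+(Q_{\epsilon'}-MQ_\epsilon)\eta_\epsilon.
\]
Its degree is at most $d-4+k_{\epsilon'}$ by \eqref{degs}.

In case (ii), let $1$ be the exceptional index and put $k:=k_0=k_1$. An index $i$ with two low ends contributes a factor $y_i^2-\text{const}$ to $Q_\epsilon$. Hence $Q_\epsilon=(y_1-c_\epsilon)Y_\epsilon$, where $c_0\neq c_1$ and $\deg(Y_0-Y_1)\leq k-3$. Replace $Q_0\eta_0$ and $Q_1\eta_1$ by
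\[
Q_0\eta_0-Q_1\eta_1\qquad\text{and}\qquad(y_1-c_1)Q_0\eta_0-(y_1-c_0)Q_1\eta_1.
\]
Both have degree at most $d-3+k$, and the transition determinant is $c_0-c_1\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cat-flat}]
We first prove sufficiency. In (1) and (2), the levels of some class $\epsilon$ are constant. Choose $b_\epsilon$ so that no end is $\epsilon$-low. Then $Q_\epsilon=1$, and Proposition \ref{free} (i) applies with $M=Q_{\epsilon'}$.

In (3), suppose first that all gaps lie in $[g_0,g_0+2]$. Let $\epsilon$ be the class of $g_0/2$, and put $b_\epsilon:=g_0/2$ and $b_{\epsilon'}:=(g_0+1)/2$. An end is $\epsilon$-low if its gap is $g_0$, and $\epsilon'$-low if its gap is at most $g_0+1$. If all $\rho_i\leq1$, then an index $i$ with an $\epsilon$-low end has two $\epsilon'$-low ends. For each such $i$, replace the factor $(u_i+b_{\epsilon'})(v_i-b_{\epsilon'})$ of $Q_{\epsilon'}$ by $(u_i+b_\epsilon)(v_i-b_\epsilon)$, which differs from it by a constant. The result is a multiple of $Q_\epsilon$, so (i) holds. Under the other alternative in (D1), all gaps are $g_0$ or $g_0+2$, and (ii) holds.

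If $r=2$, add an integer $j$ to $n_1$ and $g(1^\pm)$, and subtract it from $n_2$ and $g(2^\pm)$. By \eqref{gapwall}, this preserves the arrangement, as well as \eqref{adm} and (D1). Choose $j$ so that $\min g(1^\pm)$ and $\min g(2^\pm)$ differ by at most one. Then $n_i\geq\min g(i^\pm)\geq0$, and (D1) gives $\max g-\min g\leq2$. So the previous paragraph applies.

Conversely, suppose that the restriction is free. By Theorem \ref{tools} (2) and (3), the discriminant \eqref{disc} is nonnegative for every pair of blocks. If only $\epsilon$ is bare, then $\Delta=4-4\sum_e(a_\epsilon(e)-\bar a)^2$, where the sum is over the four ends and $\bar a$ is their mean level. Two levels differing by at least $2$ would make $\Delta$ negative. This proves (2).

Suppose that both classes are bare, and let $o_i$ be the number of odd gaps of the $i$-th block. For the blocks $i$ and $j$, \eqref{level} gives $\delta_0-\delta_1=o_i-o_j$ and $|\sigma_{i0}+\sigma_{i1}|=\rho_i$. Therefore
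\[
(o_i-o_j)^2+2(\rho_i+\rho_j)\leq4\qquad(i\neq j),
\]
which implies (D1).

Finally suppose that (D2) fails. By (D1), the largest and the smallest gap belong to different blocks. After renumbering and changing signs, there is a class $\epsilon$ with $a_\epsilon(1^-)\geq a+2$, where $a:=a_\epsilon(3^-)\geq0$. Since $2a_\epsilon(1^-)\leq m+2$, we have $n_i\geq m\geq2a+2$ for all $i$. In particular $g(3^-)<m$, so the third block is not a singleton. Take a point with
\[
(u_1,u_2,u_3)=(-a-1,\ a+1,\ -a)
\]
and generic other coordinates. Then $a+1\in I_1\cap I_2\cap I_3$, and $-I_1$ meets $I_2$ and $I_3$, but $-I_2$ does not meet $I_3$. The only wall through the point is $\{u_3=-a\}$. So the hyperplanes through it have linear parts $y_1\pm y_2$, $y_1\pm y_3$, $y_2-y_3$ and $y_3$. Their characteristic polynomial is $t^{r-3}(t-1)(t^2-5t+7)$, which contradicts Theorem \ref{tools}.
\end{proof}

\section{Freeness for Shi restrictions of classical type}\label{s4}
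In types A and C, the arrangement $\Shi^m(\Phi)$ consists of the hyperplanes
\[
\{x_p-x_{p'}=c\},\qquad p<p',\quad c\in[1-m,m].
\]
The indices run over $\{1,\dots,\ell\}$ for $A_{\ell-1}$. For $C_\ell$ they run over $\{\pm1,\dots,\pm\ell\}$, with $x_{-p}:=-x_p$.

Let $X$ be a flat. In this section, a \emph{block} is a connected component $B$ of the graph that joins $p$ and $p'$ when one of these hyperplanes contains $X$. The union of the intervals $[x_p-m/2,x_p+m/2]$ over $p\in B$ is an interval $[u_B,v_B]$ of constant length $n_B\geq m$. Let $\tau(B)$ be the largest index among the highest coordinates of $B$, and $\beta(B)$ the smallest index among the lowest ones.

\begin{Lem}\label{touch}
Let $B,B'$ be blocks such that $u_B-u_{B'}$ is not constant on $X$. The roots between $B$ and $B'$ give exactly the following hyperplanes of $X$:
\begin{itemize}
\item $\{u_B-u_{B'}=c\}$ for $c\in[1-n_B,n_{B'}-1]$;
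\item $\{u_B=v_{B'}\}$ if $\beta(B)<\tau(B')$, and $\{u_{B'}=v_B\}$ if $\beta(B')<\tau(B)$.
\end{itemize}
\end{Lem}
\begin{proof}
The two intervals share two consecutive points exactly when $x_p-x_{p'}\in[1-m,m-1]$ for some $p\in B$ and $p'\in B'$. Such a hyperplane is present for either order of $p$ and $p'$. The equation $u_B=v_{B'}$ arises only as $x_p-x_{p'}=m$, with $x_p$ lowest in $B$ and $x_{p'}$ highest in $B'$. This requires $p<p'$.
\end{proof}

Let $\Phi=A_{\ell-1}$, and write $\tau_i,\beta_i$ for the two indices attached to the $i$-th block. They coincide only for a singleton. Place $1,\dots,\ell$ clockwise on the circle $\R/\ell\Z$. For each block that is not a singleton, let $\Gamma_i$ be the closed clockwise arc from $\tau_i$ to $\beta_i$, and $\Gamma_i'$ the one from $\beta_i$ to $\tau_i$.

\begin{Them}\label{shi-flat}
The restriction $\Shi^m(A_{\ell-1})^X$ is free if and only if neither of the families $\{\Gamma_i\}$ and $\{\Gamma'_i\}$ contains an inclusion-minimal cover of the circle with three or more arcs.
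\end{Them}
\begin{proof}
For distinct blocks, write $i\to j$ if $\tau_i>\beta_j$. By Lemma \ref{touch}, the restriction is the arrangement $\A((n_i-1)_i,G)$ of \cite{NT} for this digraph $G$. By \cite[Theorem 3.1]{NT}, it is free if and only if the blocks have a total order such that, for distinct $i,j$ preceding $k$,
\begin{itemize}
\item $i\to j$ implies $i\to k$ or $k\to j$;
\item $i\to k$ and $k\to j$ imply $i\to j$.
\end{itemize}
Say that $k$ is \emph{obstructed} in a set $K$ of blocks if there are distinct $i,j\in K\setminus\{k\}$ with
\[
\tau_k<\beta_j<\tau_i<\beta_k\qquad\text{or}\qquad\beta_k<\tau_i<\beta_j<\tau_k.
\]
These are exactly the failures of the two conditions. So the restriction is free if and only if every nonempty $K$ has an unobstructed element. This condition is symmetric in $\tau$ and $\beta$.

Suppose that $\{\Gamma_k\}_{k\in K}$ is a minimal cover with $|K|\geq3$. No arc contains another, and no point lies in three arcs. So we can number $K$ cyclically such that the endpoints appear in the order $\dots,\tau_k,\beta_{k-1},\tau_{k+1},\beta_k,\tau_{k+2},\beta_{k+1},\dots$. Then $\Gamma_k$ contains $\beta_{k-1},\tau_{k+1}$ and $\Gamma'_k$ contains $\tau_{k+2},\beta_{k+1}$, in these orders. Every $k\in K$ is therefore obstructed. The same holds for a cover by the $\Gamma'_k$.

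Conversely, assume that there is no such cover, and let $K$ be nonempty. A singleton is never obstructed, so we may assume that $K$ contains none. For a half-integer $w$, put $S(w):=\{i\in K\mid w\in\Gamma_i\}$. Consider real intervals $(v,v')\subseteq(\frac12,\ell+\frac12)$ with half-integer ends. Call one \emph{good} if it contains both $\tau_i$ and $\beta_i$ for some $i\in K$, and one of $S(v),S(v')$ contains the other. The whole interval is good.

Take a minimal good interval $(v,v')$, and choose $k\in K$ with $\tau_k,\beta_k\in(v,v')$ and $|\tau_k-\beta_k|$ minimal. Exchanging $\tau$ and $\beta$ complements each $S(w)$, so we may assume $\tau_k<\beta_k$. No other block of $K$ has both endpoints in $\Gamma_k$.

Suppose that $k$ is obstructed. Then there are consecutive endpoints $\beta_j<\tau_i$ of blocks of $K$ inside $\Gamma_k$. Choose a half-integer $w$ between them. If $\Gamma_k$ and the arcs $\Gamma_l$ $(l\in K)$ missing $w$ covered the circle, a minimal subcover would be $\{\Gamma_k,\Gamma_l\}$. Both endpoints of $l$ would then lie in $\Gamma_k$, which is impossible. Hence there is a half-integer $w'\notin\Gamma_k$ with $S(w')\subseteq S(w)$.

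We may assume $v\leq w'\leq v'$. Otherwise an arc containing both $v$ and $v'$ contains $w$ or $w'$, and hence contains $w$. We can then replace $w'$ by whichever of $v,v'$ has the smaller set $S$. The arcs $\Gamma_i$ and $\Gamma_j$ miss $w$, so they miss $w'$. One of them thus lies between $w$ and $w'$. This gives a smaller good interval, a contradiction.
\end{proof}

This yields a proof without computer of the corresponding result in \cite[Section 4]{NT}.

\begin{Cor}\label{shiA}
All restrictions of $\Shi^m(A_{\ell-1})$ are free if and only if $\ell\leq5$.
\end{Cor}
\begin{proof}
Three arcs need six distinct endpoints. For $\ell\geq6$, the flat $\{x_1-x_4=x_3-x_6=1,\ x_2=x_5\}$ gives a minimal cover by three arcs.
\end{proof}

\begin{Prop}\label{shiC}
For every $m\geq1$, the restriction of $\Shi^m(C_3)$ to each of its hyperplanes is free, while $\Shi^m(C_4)$ has a non-free restriction.
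\end{Prop}
\begin{proof}
We consider two-dimensional flats of two kinds:
\begin{itemize}
\item[(a)] the blocks are $\pm B_1$ and $\pm B_2$;
\item[(b)] $\ell=3$, and the blocks are singletons $\pm B_1,\pm B_2$ and a constant block $\{p,-p\}$.
\end{itemize}
Every hyperplane of $\Shi^m(C_3)$ is of one of these kinds. Give the ends the weights $\tau(i^\pm):=\tau(\pm B_i)$, and note that $\beta(B)=-\tau(-B)$. By Lemma \ref{touch}, the restriction is some $\B$ with contact lines deleted, and $D_{ef}$ is present exactly when $\tau(e)+\tau(f)>0$.

In case (a), we have $a_1\equiv1/2$, and $a_0(e)$ is $0$ if $\tau(e)>0$ and $1$ otherwise. In case (b), let $[-\kappa,\kappa]$ be the interval of $\{p,-p\}$. In the class of $\kappa$, the level of $e$ is $-\kappa$ if $\tau(e)+\tau(\{p,-p\})>0$, and $1-\kappa$ otherwise. The other class is as in (a). The strict hypotheses of Lemma \ref{count} hold.

Thus the restriction consists of a fixed part and some \emph{optional} lines: the $D_{ef}$, and the walls $W^\epsilon_e$ that appear when $a_\epsilon(e)$ takes its lower value. The term $(e,f)$ of \eqref{chi2} is $\binom{T-c}2$, where $T-t/2$ depends only on the fixed part and $c$ counts the lines present among $W_e^0,D_{\bar e\bar f},W_f^1$. Expanding with $x:=2T-2$, we obtain
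\[
\chi=x^2-(k-2)x+\pi.
\]
Here $k$ is the number of optional lines present, and $\pi$ is the number of pairs present of the forms $\{D_{ef},W^\epsilon_{\bar e}\}$ and $\{W^0_e,W^1_f\}$, with $e,f$ ends of different indices.

Let $\ell=3$. In case (a), one block is a singleton, with ends $f,\bar f$ such that $\tau(f)=-\tau(\bar f)>0$. The wall $W_f^0$ is present. For each end $e$ of the other block, the lines present among $D_{ef},W^0_e,D_{e\bar f}$ form an initial segment of this list. The lengths of the two segments give the following values.
\begin{center}
\begin{tabular}{|c|ccccccc|}
\hline
lengths&00&10&20, 11&30, 21&31, 22&32&33\\
\hline
$(k,\pi)$&$(1,0)$&$(2,0)$&$(3,0)$&$(4,1)$&$(5,2)$&$(6,4)$&$(7,6)$\\
\hline
\end{tabular}
\end{center}
In case (b), the ends are $e,f,\bar f,\bar e$ in decreasing order of weight, and the contact lines present are $D_{ef}$ and $D_{e\bar f}$. The optional walls present in the class of $\kappa$ belong to the first $j$ ends, for some $0\leq j\leq4$. As $j$ increases, $(k,\pi)$ takes the values
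\begin{align*}
&(2,0),\ (3,0),\ (4,1),\ (5,2),\ (6,4)&&\text{if }\kappa\in\Lambda_0,\\
&(4,1),\ (5,2),\ (6,4),\ (7,6),\ (8,9)&&\text{if }\kappa\in\Lambda_1.
\end{align*}
In all cases $\chi=(x+1-\lfloor k/2\rfloor)(x+1-\lceil k/2\rceil)$. From each of these sets of optional lines, we can delete a line $H$ so that the same formula holds with $k-1$, or else $k=1$ and the polynomial becomes $x(x+2)$. The two polynomials share a root. By deletion and restriction, their difference is the linear characteristic polynomial of the restriction to $H$. It therefore divides $\chi$, and Theorem \ref{tools} (4) proves freeness.

For $\ell=4$, take $X=\{x_{-1}=x_4,\ x_{-2}-x_3=1\}$. The weights are $4,1$ for one block and $-2,-3$ for the other. So $(k,\pi)=(4,2)$, and $\chi=x^2-2x+2$ has no real root.
\end{proof}

\begin{Prop}\label{shiBD}
For every $m\geq1$, both $\Shi^m(B_3)$ and $\Shi^m(D_4)$ have a non-free restriction.
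\end{Prop}
\begin{proof}
For $B_3$, use the positive roots $x_p$ and $x_p\pm x_{p'}$ $(p<p')$, and restrict to $\{x_2-x_3=m-1\}$. The resulting lines are given by
\begin{gather*}
x_1-x_3\in[1-m,2m-1],\qquad x_1+x_3\in[2-2m,m],\\
x_1\in[1-m,m],\qquad x_3\in[2-2m,m],\qquad 2x_3\in[2-2m,1].
\end{gather*}
In the coordinates $y_1=x_1-\frac12$ and $y_2=x_3+\frac{m-1}2$, this is $\B$ with $\bm n=(m-1,2m-1)$. The levels of $1^-,1^+,2^-,2^+$ are $-\frac m2,-\frac m2,-\frac m2,1-\frac m2$ in one class and $\frac{m-1}2,\frac{m+1}2,\frac{m-1}2,\frac{m+1}2$ in the other. Lemma \ref{count} gives $\Delta=-3$.

For $D_4$, let $\gamma$ be the central simple root and $a,b,c$ the others. If $m\geq2$, restrict to $\{\gamma=m-2\}$ and take the hyperplanes through the point $a=b=c=1$. (For $m=2$, this point is used in \cite[Example 5.12]{Muc}.) They come from the roots of height at most $3$, and their linear parts are $a,b,c,a+b,a+c,b+c$. Their characteristic polynomial is $(t-1)(t^2-5t+7)$.

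If $m=1$, restrict to $\{\gamma=0\}$. With $z$ the coning variable, the cone is defined by the $15$ nonempty subset sums of $a,b,c,-z$. Its flats of codimension two lie in two hyperplanes each, except for the $25$ given by triples of subsets $S,S',S\sqcup S'$. So the characteristic polynomial of the cone begins with $t^4-15t^3+80t^2$, and that of the restriction begins with $t^3-14t^2+66t$. Since $14^2<3\cdot66$, it has non-real roots.
\end{proof}

\section{Freeness for Catalan restrictions of types $E_6$ and $F_4$}\label{s5}
We number simple roots as in Bourbaki.

\begin{Prop}\label{E6}
For every $m\geq1$, the arrangement $\Cat^m(E_6)$ has a non-free restriction.
\end{Prop}
\begin{proof}
Restrict to $\{\alpha_2=\alpha_4=0\}$, and take the hyperplanes through the point $\alpha_1=\alpha_6=m$, $\alpha_3=\alpha_5=0$. They come from the roots of the two standard subsystems of type $D_5$. With $(a,b,c,d):=(\alpha_1,\alpha_3,\alpha_5,\alpha_6)$, their linear parts are
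\[
b,\ c,\ b+c;\qquad a,\ a+b,\ a+b+c,\ a+2b+c;\qquad d,\ d+c,\ d+b+c,\ d+b+2c.
\]
Over $\mathbb F_q$, a pair $(b,c)$ with $bc(b+c)\neq0$ excludes four values of $a$ and four of $d$. The exceptions are the lines $2b+c=0$ and $b+2c=0$, on which one of these two numbers drops to three. Hence
\[
\chi(q)=(q-1)\bigl((q-4)^3+2(q-3)(q-4)\bigr)=(q-1)(q-4)(q^2-6q+10),
\]
and Theorem \ref{tools} (2) and (3) apply.
\end{proof}

Let $\Phi=F_4$, with Weyl group $W$, and let $\alpha_0$ be the negative of the highest root. The extended Dynkin diagram is the path $0-1-2\Rightarrow3-4$, in which $0,1,2$ are long. We count lattice points in a dilated alcove, as in \cite{Ath04}. Consider the solutions $s\in\Z_{\geq0}^5$ of
\begin{equation}\label{kac}
s_0+2s_1+3s_2+4s_3+2s_4=q.
\end{equation}
The \emph{type} of $s$ is the subdiagram on $J:=\{j\mid s_j\leq m\}$ with the labels $s_j$, up to isomorphisms preserving root lengths. We associate with $s$ the flat $X_s:=\{\alpha_j=s_j\ (j\in J)\}$. Let $N_T(q)$ be the number of solutions of type $T$. A tilde marks short roots. We need the following diagrams, which include all those with one or two nodes.
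\begin{center}
\begin{tabular}{|l|l||l|l|}
\hline
diagram&sets $J$&diagram&sets $J$\\
\hline
$A_1$&0, 1, 2&$2A_1$&02\\
$\tA_1$&3, 4&$A_1\tA_1$&03, 04, 13, 14, 24\\
$A_2$&01, 12&$A_2\tA_1$&013, 014, 124\\
$\tA_2$&34&$2A_1\tA_1$&024\\
$B_2$&23&$C_3$&234\\
\hline
\end{tabular}
\end{center}

\begin{Lem}\label{alcove}
Every flat of $\Cat^m(F_4)$ is $W$-conjugate to some $X_s$, with $q$ a large prime. If $s$ has type $T$ with one of the diagrams above, then the $W$-orbit of $X_s$ depends only on $T$. Moreover, the characteristic polynomial of the restriction to $X_s$ satisfies $\chi(q)=C_TN_T(q)$ for all $q>12m$ prime to $6$, with a constant $C_T>0$.
\end{Lem}
\begin{proof}
Let $L$ be the coroot lattice, which for $F_4$ equals the coweight lattice, and let $q$ be a large prime. The $q$-th dilate of the closed fundamental alcove is a fundamental domain for $W\ltimes qL$. So the solutions of \eqref{kac} represent the $W$-orbits on $L/qL=\mathbb F_q^4$, where $s_j$ is the value of the $j$-th simple affine root.

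Every positive affine root is a nonnegative integer combination of the simple ones. If its value at $s$ is at most $m$, it is supported on $J$. Hence $X_s$ is the smallest flat containing the point $s$ modulo $q$. Every flat has a point modulo $q$ that lies in no smaller flat, which proves the first statement.

The roots of the hyperplanes containing $X_s$ generate a subsystem with base $\{\alpha_j\}_{j\in J}$, and this base has nonnegative values on $X_s$. Any two bases with this property are conjugate by an element preserving the values. So the orbit of $X_s$ determines $T$.

Conversely, the subsystems of each listed kind form a single $W$-orbit \cite{Car}, and their diagram automorphisms are induced by $W$. Indeed, $-1\in W$, and the negative of the longest element of the subsystem flips a component $A_2$ or $\tA_2$. Two orthogonal long roots $\alpha,\alpha'$ are exchanged by the reflection in the root $(\alpha-\alpha')/2$. So $T$ determines the orbit.

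The stabilizer of the point $s$ is the Weyl group of the nodes labelled $0$, and its order depends only on $T$. Counting the points whose smallest flat lies in the orbit of $X_s$, we get $\chi(q)=C_TN_T(q)$ for large primes $q$. Finally, let $(c_0,\dots,c_4):=(1,2,3,4,2)$. Then $\sum_qN_T(q)t^q$ is the sum of
\begin{equation}\label{gf}
\prod_{j\in J}t^{c_js_j}\prod_{j\notin J}\frac{t^{(m+1)c_j}}{1-t^{c_j}}
\end{equation}
over the labelled sets $J$ of type $T$. These rational functions have degree at most $12m$. So for $q>12m$, $N_T(q)$ is a polynomial on each residue class modulo $12$. Dirichlet's theorem completes the proof.
\end{proof}

\begin{Prop}\label{F4}
All restrictions of $\Cat^1(F_4)$ are free, while $\Cat^2(F_4)$ has a non-free restriction.
\end{Prop}
\begin{proof}
Let $m=1$. For a flat of dimension $r$, the monic polynomial $\chi$ is determined by the first $r+1$ of the numbers $N_T(13),N_T(17),N_T(19),N_T(23)$. These are read off from \eqref{gf} and listed in Table \ref{tab}. Labels of $B_2$ and $C_3$ are written in the order of the nodes. For example, the generating function for $A_2(01)$ is
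\[
\frac{t^{19}+t^{20}}{(1-t^2)(1-t^3)(1-t^4)}+\frac{t^{16}+t^{17}}{(1-t)(1-t^2)(1-t^4)}.
\]
Its coefficients at $13,17,19$ are $0,2,5$, so $\chi=(t-13)(t-14)$.

\begin{table}[ht]
\centering\small
\caption{Restrictions of $\Cat^1(F_4)$ of dimensions $3$, $2$ and $1$}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
type $T$&values of $N_T$&roots of $\chi$&next flat\\
\hline
$A_1(0)$&0, 0, 1, 10&13, 15, 17&$2A_1(01)$\\
$A_1(1)$&0, 0, 0, 5&13, 17, 19&$A_2(11)$\\
$\tA_1(0)$&0, 1, 4, 20&11, 13, 15&$\tA_2(01)$\\
$\tA_1(1)$&0, 0, 0, 5&13, 17, 19&$\tA_2(11)$\\
\hline
$A_2(00)$&0, 2, 4&11, 13&$A_2\tA_1(00,1)$\\
$A_2(01)$&0, 2, 5&13, 14&$A_2\tA_1(01,1)$\\
$A_2(11)$&0, 0, 1&13, 17&$A_2\tA_1(11,1)$\\
$\tA_2(00)$&1, 5, 8&7, 11&$C_3(100)$\\
$\tA_2(01)$&0, 4, 8&11, 13&$C_3(110)$\\
$\tA_2(11)$&0, 0, 1&13, 17&$C_3(111)$\\
$B_2(00)$&3, 10, 15&7, 9&$C_3(001)$\\
$B_2(10)$&1, 6, 10&9, 11&$C_3(101)$\\
$B_2(01)$&0, 3, 6&11, 13&$C_3(011)$\\
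$B_2(11)$&0, 1, 3&13, 15&$C_3(111)$\\
$2A_1(01)$&0, 1, 3&13, 15&$2A_1\tA_1(01,1)$\\
$A_1\tA_1(0,0)$&1, 9, 16&11, 11&$2A_1\tA_1(01,0)$\\
$A_1\tA_1(1,0)$&0, 6, 12&11, 13&$2A_1\tA_1(01,0)$\\
$A_1\tA_1(0,1)$&0, 2, 6&13, 15&$2A_1\tA_1(01,1)$\\
$A_1\tA_1(1,1)$&0, 0, 3&13, 17&$2A_1\tA_1(01,1)$\\
\hline
$C_3(100)$, $C_3(001)$&3, 5&7&\\
$C_3(101)$&2, 4&9&\\
$C_3(110)$, $C_3(011)$&1, 3&11&\\
$A_2\tA_1(00,1)$, $2A_1\tA_1(01,0)$&1, 3&11&\\
$C_3(111)$, $A_2\tA_1(11,1)$, $2A_1\tA_1(01,1)$&0, 2&13&\\
$A_2\tA_1(01,1)$&0, 4&13&\\
\hline
\end{tabular}
\end{table}

The types $2A_1(00)$ and $2A_1(11)$ do not occur for odd $q$, so the table contains all flats of dimensions $2$ and $3$ up to conjugacy. In each row, the labelled diagram in the last column extends $T$ by one node. It therefore gives a hyperplane of the restriction, and its polynomial divides $\chi$. Theorem \ref{tools} (4) now proves freeness in dimension $2$, and then in dimension $3$. The whole arrangement is free by \cite{Yos}.

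Let $m=2$ and $T=\tA_1(0)$. The generating function is
\[
\frac{t^{24}}{(1-t)(1-t^2)^2(1-t^3)}+\frac{t^{30}}{(1-t)(1-t^2)(1-t^3)(1-t^4)}.
\]
Its coefficients at $25,29,31,35$ are $1,9,18,51$. Hence $\chi=(t-23)\bigl((t-21)^2+8\bigr)$, and this restriction is not free.
\end{proof}

\section{Hereditary freeness for all root systems}\label{s6}
We can now prove the classification.

\begin{Them}\label{main}
Let $\Phi$ be an irreducible reduced crystallographic root system, and let $m\geq1$.
\begin{itemize}
\item[(1)] The cone of $\Cat^m(\Phi)$ is hereditarily free if and only if one of the following holds:
\begin{itemize}
\item $\Phi$ is $A_\ell$, $C_\ell$ (including $C_2=B_2$) or $G_2$;
\item $\Phi$ is $B_\ell$ with $\ell\geq3$, and $m\leq2$;
\item $\Phi$ is $F_4$ or $D_\ell$ with $\ell\geq4$, and $m=1$.
\end{itemize}
\item[(2)] The cone of $\Shi^m(\Phi)$ is hereditarily free if and only if $\Phi$ is one of $A_1$, $A_2$, $A_3$, $A_4$, $C_2$, $C_3$ and $G_2$.
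\end{itemize}
\end{Them}
\begin{proof}
The restriction of either cone to a flat at infinity is a restriction of the Weyl arrangement, so it is free by \cite{OT93}. The other restrictions are the cones of the affine restrictions. The arrangements themselves are free by \cite{Yos}. Hence only proper affine flats of dimension at least $2$ matter, and root systems of rank at most $2$ are settled.

By Theorem \ref{tools} (2), a non-free restriction for a standard parabolic subsystem of $\Phi$ gives one for $\Phi$, on the flat defined by the same equations.

(1) Type A is \cite[Theorem 4.1]{NT}. In type C no class is bare, so Theorem \ref{cat-flat} (1) applies.

In type B, only the class of $(m+1)/2$ can be bare, and all gaps lie in $[0,m+1]$. When this class is bare, its levels lie in $\{0,1\}$ for $m=1$ and in $\{\frac12,\frac32\}$ for $m=2$. So all restrictions are free for $m\leq2$. For $m\geq3$ and $X=\{x_1=x_2\}$, the block $\{1,2\}$ has levels at most $\frac12$, while a singleton has levels $\frac{m+1}2\geq2$. This restriction is not free by Theorem \ref{cat-flat} (2).

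In type D with $m=1$, all gaps lie in $[0,2]$ and all $\rho_i\leq1$. So the conditions of Theorem \ref{cat-flat} always hold. For $m\geq2$, the flat $\{x_1=x_2\}$ has dimension at least $3$ and has the gaps $0$ and $m+1$. It violates (D2).

The types $E_6$, $E_7$ and $E_8$ are excluded by Proposition \ref{E6}. For $F_4$, the cases $m\leq2$ are Proposition \ref{F4}, and $m\geq3$ is excluded by the subsystem $B_3$.

(2) Type A is Corollary \ref{shiA}, and $C_3$ is Proposition \ref{shiC}. Every other root system of rank at least $3$ has a standard parabolic subsystem of type $B_3$, $C_4$ or $D_4$. These are excluded by Propositions \ref{shiC} and \ref{shiBD}.
\end{proof}

\noindent{\it Remark.}
\begin{itemize}
\item[(1)] In types B and D, and in type $F_4$, each failure above occurs on a single hyperplane. So these cones are themselves counterexamples to Orlik's conjecture.
\item[(2)] We have not classified the individual free restrictions in the exceptional types, or for the Shi arrangements of types B, C and D, in the cases where hereditary freeness fails.
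\end{itemize}

\begin{thebibliography}{99}
\bibitem{Abe} T. Abe, Divisionally free arrangements of hyperplanes, Invent. Math. 204 (2016), 317--346.
\bibitem{AMR} N. Amend, T. M\"oller and G. R\"ohrle, Restrictions of aspherical arrangements, Topology Appl. 249 (2018), 67--72.
\bibitem{Ath96} C. A. Athanasiadis, Characteristic polynomials of subspace arrangements and finite fields, Adv. Math. 122 (1996), 193--233.
\bibitem{Ath04} C. A. Athanasiadis, Generalized Catalan numbers, Weyl groups and arrangements of hyperplanes, Bull. London Math. Soc. 36 (2004), 294--302.
\bibitem{Car} R. W. Carter, Conjugacy classes in the Weyl group, Compositio Math. 25 (1972), 1--59.
\bibitem{DB} T. Douvropoulos and O. Bernardi, Deformations of restricted reflection arrangements, S\'em. Lothar. Combin. 93B (2025), Article 106.
\bibitem{ER} P. H. Edelman and V. Reiner, A counterexample to Orlik's conjecture, Proc. Amer. Math. Soc. 118 (1993), 927--929.
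\bibitem{FWY} M. Feigin, Z. Wang and M. Yoshinaga, Integral expressions for derivations of multiarrangements, arXiv:2309.01287.
\bibitem{GWW} W. Guo, Y. Wang and Z. Wang, An explicit basis for the extended Catalan arrangement of type $D_\ell$, arXiv:2610.01866.
\bibitem{Kaw} H. Kawanoue, On the extended Catalan arrangement of type $B_\ell$, arXiv:2411.05654.
\bibitem{Muc} P. M\"ucksch, On restrictions of $K(\pi,1)$-arrangements, arXiv:2612.15027.
\bibitem{NT} N. Nakashima and S. Tsujie, Freeness for restriction arrangements of the extended Shi and Catalan arrangements, arXiv:2111.03585.
\bibitem{OT} P. Orlik and H. Terao, Arrangements of Hyperplanes, Springer, 1992.
\bibitem{OT93} P. Orlik and H. Terao, Coxeter arrangements are hereditarily free, Tohoku Math. J. 45 (1993), 369--383.
\bibitem{SY} D. Suyama and M. Yoshinaga, The primitive derivation and discrete integrals, SIGMA 17 (2021), 038.
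\bibitem{Yos} M. Yoshinaga, Characterization of a free arrangement and conjecture of Edelman and Reiner, Invent. Math. 157 (2004), 449--454.
\end{thebibliography}
\end{document}
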